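\documentclass[preprint,amsmath,amssymb,aps]{revtex4-2}

\begin{document}
\title{Missing Aharonov-Casher phase for a cavity of arbitrary size and shape}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A neutral particle with a permanent magnetic dipole moment moves in a uniformly charged medium, outside an impenetrable cylindrical cavity of arbitrary smooth cross-section. Its bound states accumulate at the Landau-Aharonov-Casher levels. We derive the leading term of their splitting, including the constant. The formula always holds at the lowest level. It holds at the $n$th level for all but at most $n$ values of the missing Aharonov-Casher phase modulo $2\pi$, and at those values we obtain two-sided bounds. It follows that the spectrum determines the missing phase modulo $2\pi$ and tells whether the cavity is circular. We also obtain the persistent spin currents near the lowest level.
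\end{abstract}

\maketitle

\section{Introduction}

A magnetic dipole that encircles a line of electric charge acquires the Aharonov-Casher phase \cite{ac}, the counterpart for neutral particles of the Aharonov-Bohm phase \cite{ab}. In a uniformly charged medium, the same coupling produces the Landau-Aharonov-Casher levels \cite{er}. Bakke and Furtado \cite{bf} observed that the charge missing from a circular cavity in such a medium gives a geometric phase. They obtained approximate energy levels and persistent spin currents in two limits of a confluent hypergeometric function. The dual system is treated in Ref.~\cite{b}. In the small-cavity formula of Ref.~\cite{bf}, infinitely many states remain at each Landau-Aharonov-Casher level, with energies independent of the phase.

A hard wall does split these states, as is known for a charged particle outside an obstacle \cite{hs}. Building on Refs.~\cite{rw,fp}, Pushnitski and Rozenblum \cite{pr} proved, in the absence of a missing flux, that the $j$th splitting obeys $(j!\,\epsilon_j)^{1/j}\to R^2$. Here $R$ is the logarithmic capacity of a sufficiently regular obstacle, in magnetic units. Related results cover Neumann and Robin walls \cite{per,gks} and interactions supported on curves \cite{behl,bbm}. A $j$th-root limit does not see constant factors or powers of $j$, and we shall find that the missing phase enters through a power of $j$. Flux effects on the lowest Robin and Steklov eigenvalues outside a disk are obtained in Ref.~\cite{hkn}.

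In this work, we find the splitting up to a factor that tends to one, for a smooth cavity of any size and shape. The result is Eq.~(\ref{main}). It extends Ref.~\cite{bf} beyond the circle and beyond small cavities. For smooth walls it also sharpens Ref.~\cite{pr}, even at zero phase. To our knowledge, no such formula was known for a noncircular obstacle. The reduction to an operator on a single Landau level follows an idea of Refs.~\cite{rw,pr}, and the link with orthogonal polynomials is due to Ref.~\cite{fp}. A quotient of a boundary norm and a Fock norm, like the one below, also governs the semiclassical Dirichlet-Pauli operator in a bounded domain \cite{blrs}. The new steps are a count of the levels that keeps track of their index and the evaluation of this quotient by Szeg\H{o}'s theorem.

Section II describes the system, derives the energy levels, and then treats the Aharonov-Bohm-type effect and the persistent spin currents. Section III contains the conclusions.

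\section{Missing Aharonov-Casher phase for an arbitrary cavity}

Let the cross-section $K$ of the cavity be the closed region bounded by a $C^\infty$ Jordan curve, with area $S_K$. Its exterior $\Omega$ carries the uniform charge density $\rho$. As in the bound-state calculation of Ref.~\cite{bf}, the medium extends to infinity, the axial momentum is zero, $\hbar=c=\epsilon_0=1$, and $\omega_{\rm AC}=\mu\rho/m>0$. We also allow a charge $\lambda_0$ per unit length inside the cavity, so that the phase can be varied independently. The empty cavity has $\lambda_0=0$.

For the spin projection $s=\pm1$ on the axis $\hat e_3$, the Schr\"odinger-Pauli equation of Ref.~\cite{bf} reads, in a Cartesian frame,
\begin{equation}
\mathbb E\,\psi=\frac1{2m}\left[(-i\nabla+s\vec A)^2+\mu\rho\right]\psi,\qquad \vec A=\mu\,\hat e_3\times\vec E,\qquad \psi|_{\partial K}=0 .
\label{sp}
\end{equation}
By Gauss's law, the circulation of $\vec A$ on a loop of area $S$ around the cavity is $\mu\rho S-2\pi\alpha$, where
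\begin{equation}
\alpha=\frac{\mu(\rho S_K-\lambda_0)}{2\pi},\qquad \Phi_{\rm MAC}=2\pi s\,\alpha .
\end{equation}
For an empty circular cavity, $\Phi_{\rm MAC}$ is the missing phase of Ref.~\cite{bf}. The two spin projections are related by complex conjugation, so we may take $s=-1$.

From now on we use the dimensionless coordinate $z=\sqrt{m\omega_{\rm AC}/2}\;re^{i\varphi}$, in which $K$ has area $|K|=\mu\rho S_K/2$. Fix an interior point $z_*$ of $K$. After a gauge transformation, wave functions are multiplied by $e^{2\pi i\alpha}$ on circling $z_*$, and the Hamiltonian is $\omega_{\rm AC}(N+1)$. Here $N$ is the Dirichlet realization in $\Omega$ of $a^\dagger a$, with
\begin{equation}
a=\bar\partial+\frac z2,\qquad a^\dagger=-\partial+\frac{\bar z}2,\qquad [a,a^\dagger]=1 .
\end{equation}

The shape will enter through the conformal map of $|\zeta|>R$ onto $\Omega$,
\begin{equation}
z=J(\zeta)=\zeta+\sum_{k\ge1}c_k\zeta^{-k}.
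\label{map}
\end{equation}
We have chosen the origin so that there is no constant term. The number $R$ is the logarithmic capacity of $K$. The map extends smoothly and injectively to $|\zeta|\ge R$, with $J'\neq0$ \cite{pom}. We define
\begin{equation}
M=\frac1{2\pi}\int_0^{2\pi}|J(Re^{i\theta})|^2d\theta=R^2+\sum_{k\ge1}|c_k|^2R^{-2k}.
\label{M}
\end{equation}

We shall compare $N$ with $N_0$, the Friedrichs realization of $a^\dagger a$ in $\mathbb C\setminus\{z_*\}$, whose spectrum is explicit \cite{esv}. A magnetic translation, which commutes with $a$ and $a^\dagger$, moves $z_*$ to $0$. The eigenfunctions are then $|z|^{|\nu|}L_j^{|\nu|}(|z|^2)e^{-|z|^2/2}e^{i\nu\varphi}$, with $\nu\in\alpha+\mathbb Z$ and $j\ge0$. Their eigenvalues are $j+\max(-\nu,0)$. Thus the essential spectrum consists of the isolated eigenvalues $n=0,1,2,\ldots$ Since $(\bar z-\partial)^nz^{\nu+n}=(-1)^nn!\,z^\nu L_n^\nu(|z|^2)$, the eigenspace $\mathcal L_n$ consists of the functions
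\begin{equation}
p=\frac{e^{-|z|^2/2}}{\sqrt{n!}}(\bar z-\partial)^nf,\qquad f=(z-z_*)^\kappa g,\qquad \|p\|^2=\int_{\mathbb C}|f|^2e^{-|z|^2}<\infty ,
\label{Ln}
\end{equation}
with $g$ entire. Here $\kappa=0$ if $\alpha$ is an integer, and $\kappa=n+\alpha-\lfloor\alpha\rfloor$ otherwise.

We fix $n$ and write $P$ for the projection onto $\mathcal L_n$. The form domain $\mathcal H$ of $N_0$ carries the norm
\begin{equation}
\|u\|_1^2=\|au\|^2+\tfrac12\|u\|^2=\tfrac14\|\nabla_{\!A}u\|^2,\qquad \nabla_{\!A}=\nabla-i(-{\rm Im}\,z,{\rm Re}\,z).
\end{equation}
All limits are taken at fixed $K$, $\alpha$ and $n$, and constants $C$ may depend on them.

\subsection{Holonomy of the wall}

We first identify the exceptional phases. Let $b$ be the $n\times n$ matrix whose only nonzero entries are $b_{j-1,j}=\sqrt j$, for $j=1,\ldots,n-1$. Let $W_n\in SU(n)$ be the monodromy of $d\vec u=(b^\dagger d\bar z-b\,dz)\vec u$ once counterclockwise around $\partial K$. We set
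\begin{equation}
d_n=\dim\ker\left(W_n-e^{-i\mu\lambda_0}\right)\le n,\qquad d_0=0 .
\label{dn}
\end{equation}
Let $\mathcal W\supset\mathcal L_n$ be the space of $w\in\mathcal H$ that satisfy
\begin{equation}
(a^\dagger a-n)w=0,\qquad a^{n+1}w=0
\label{two}
\end{equation}
away from $\partial K$ and $z_*$. We bound the dimension of $\mathcal W/\mathcal L_n$.

For $w\in\mathcal W$, put $u_n=w$ and $u_{j-1}=au_j/\sqrt j$ on each side of the wall. Then $au_0=0$ and $a^\dagger u_{j-1}=\sqrt j\,u_j$. Hence, for $0\le j<n$,
\begin{equation}
du_j=\sqrt j\,u_{j-1}d\bar z-\sqrt{j+1}\,u_{j+1}dz+\tfrac12(\bar z\,dz-z\,d\bar z)u_j .
\label{sys}
\end{equation}
This is a linear system for $\vec u=(u_0,\ldots,u_{n-1})$, with a source $w$ of class $H^1$ near the wall. Gronwall's inequality along the normals shows that $\vec u\in L^2$ up to the wall on each side. The system then gives $\vec u\in H^1$, and next $\vec u\in H^2$.

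Both traces of $\vec u$ therefore satisfy Eq.~(\ref{sys}) along $\partial K$, with the same source. Their difference solves the homogeneous system, whose monodromy is $e^{2i|K|}W_n$, and it is multiplied by $e^{2\pi i\alpha}$ after one turn. Since $2|K|-2\pi\alpha=\mu\lambda_0$, this jump lies in a space of dimension $d_n$.

If the jump vanishes, or if $n=0$, then $au_0=0$ holds across the wall. In that case $u_0$ and $w=(a^\dagger)^nu_0/\sqrt{n!}$ are smooth there, and $w\in\mathcal L_n$. Therefore
\begin{equation}
\dim(\mathcal W/\mathcal L_n)\le d_n .
\label{dimW}
\end{equation}

In $\Omega$, the second equation in (\ref{two}) follows from the first. Indeed, the usual cutoff estimate shows successively that $aw,a^2w,\ldots$ are square integrable near infinity. Also $a^\dagger a^{n+1}w=0$, so $a^{n+1}w$ is $e^{|z|^2/2}$ times an antiholomorphic function. No nonzero term of its Laurent expansion is square integrable, so it vanishes.

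In particular, an eigenfunction of $N$ with eigenvalue $n$, extended by zero, belongs to $\mathcal W$. No nonzero element of $\mathcal L_n$ vanishes on $K$, so $\dim\ker(N-n)\le d_n$.

\subsection{The boundary condition}

The form domain of $N$ is $\mathcal D=\{u\in\mathcal H: u=0\text{ on }K\}$. Let $\mathcal G$ be its orthogonal complement in $\mathcal H$, and let $\Pi$ be the orthogonal projection onto $\mathcal G$.

Every $\xi\in\mathcal G$ solves $(a^\dagger a+\frac12)\xi=0$ in $\Omega$. For a real cutoff $\chi$ that vanishes near $K$, this gives $\frac12\|\chi\xi\|^2\le\|\chi\xi\|_1^2=\frac14\|\xi\nabla\chi\|^2$. Taking $\nabla\chi$ small, we see that the unit ball of $\mathcal G$ has uniformly small tails in $L^2$. By Rellich's theorem, with the diamagnetic inequality near $z_*$, the embedding $\mathcal G\subset L^2$ is compact. So is the resolvent difference
\[
(N_0+\tfrac12)^{-1}-\left[(N+\tfrac12)^{-1}\oplus0\right]=\Pi(N_0+\tfrac12)^{-1}.
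\]
Thus the spectrum of $N$ is discrete away from the nonnegative integers.

Choose $\delta>0$ so that $n$ is the only spectral point of $N_0$ in $[n-\delta,n+\delta]$, and let $0<|\epsilon|\le\delta$. A function $u\in\mathcal D$ satisfies $Nu=(n+\epsilon)u$ exactly when $\xi=(N_0-n-\epsilon)(N_0+\frac12)^{-1}u$ lies in $\mathcal G$. The eigenspace is therefore isomorphic to the kernel of the following operator on $\mathcal G$:
\begin{equation}
F(\epsilon)=\Pi\,\frac{N_0+\frac12}{N_0-n-\epsilon}=1+Q(\epsilon)-\frac T\epsilon ,
\end{equation}
where
\begin{equation}
T=(n+\tfrac12)\Pi P,\qquad Q(\epsilon)=\Pi\left[\frac{n+\epsilon+\frac12}{N_0-n-\epsilon}(1-P)-P\right].
\end{equation}
The forms of $T\ge0$ and $Q(\epsilon)$ are bounded by $C\|\xi\|^2$, so both operators are compact. Moreover, $Q$ is norm continuous on $[-\delta,\delta]$.

Write ${\rm neg}$ for the number of negative eigenvalues. Since $F'(\epsilon)>0$, the eigenvalues of $F$ cross zero only upwards. Hence, for $0<\epsilon<\delta$,
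\begin{equation}
\#\{\text{eigenvalues of $N$ in }(n+\epsilon,n+\delta]\}={\rm neg}\,F(\epsilon)-{\rm neg}\,F(\delta).
\label{count}
\end{equation}
For $\epsilon<0$, the same argument shows that $N$ has at most ${\rm neg}\,F(-\delta)<\infty$ eigenvalues in $(n-\delta,n)$.

Let $S_0$ be the compression of $1+Q(0)$ to $\ker T=\{\xi\in\mathcal G:P\xi=0\}$. Suppose $S_0\xi=0$, and define $w=(N_0+\frac12)(N_0-n)^{-1}\xi$, with $Pw=0$. Then $\Pi w=(1+Q(0))\xi$ is orthogonal to $\ker T$, so it lies in the closure of $\Pi\mathcal L_n$. Since $\Pi$ does not change a function on $K$, the restriction $w|_K$ is a limit of restrictions of elements of $\mathcal L_n$. It therefore satisfies Eq.~(\ref{two}). In $\Omega$ we have $(a^\dagger a-n)w=(a^\dagger a+\frac12)\xi=0$. Thus $w\in\mathcal W$ and $w\perp\mathcal L_n$, and Eq.~(\ref{dimW}) gives
\begin{equation}
d:=\dim\ker S_0\le d_n .
\end{equation}

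Let $t_0\ge t_1\ge\cdots$ be the positive eigenvalues of $T$. Put $\mathcal N(\epsilon)=\#\{k:t_k>\epsilon\}$ and $l={\rm neg}\,S_0$. For small $\eta>0$, we have ${\rm neg}(S_0+\eta)=l$ and ${\rm neg}(S_0-\eta)=l+d$. Let $E$ project onto the sum of $\ker T$ and the first $k_0$ eigenvectors of $T$, with $k_0$ so large that $\|Q(0)-EQ(0)E\|<\eta/2$. For small $\epsilon>0$,
\[
F_-\le F(\epsilon)\le F_+,\qquad F_\pm=1\pm\eta+EQ(0)E-T/\epsilon .
\]
The operators $F_\pm$ commute with $E$. On the range of $1-E$, they have $\mathcal N((1\pm\eta)\epsilon)-k_0$ negative eigenvalues. On the range of $E$, the operator $F_-$ has at most $k_0+l+d$, because $\ker T$ has codimension $k_0$ there. On the same range, $F_+$ has at least $k_0+l$ for small $\epsilon$, because it is negative on the sum of the $k_0$ eigenvectors and the negative subspace of $S_0+\eta$. Hence
\begin{equation}
\mathcal N((1+\eta)\epsilon)+l\le{\rm neg}\,F(\epsilon)\le\mathcal N((1-\eta)\epsilon)+l+d .
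\label{neg}
\end{equation}

The integer $l$ does not depend on $\eta$, unlike the index shift allowed in Ref.~\cite{pr}. List the eigenvalues of $N-n$ in $(0,\delta]$ as $\epsilon_0\ge\epsilon_1\ge\cdots$, and put $l'=l-{\rm neg}\,F(\delta)$. Equations (\ref{count}) and (\ref{neg}) give
\begin{equation}
(1-o(1))\,t_k\le\epsilon_{k+l'}\le(1+o(1))\,t_{k-d}\qquad(k\to\infty).
\label{squeeze}
\end{equation}

For a circular cavity we may take $d=0$ in Eq.~(\ref{squeeze}), with another integer $l'$. With $z_*=0$, all the operators commute with rotations, and $\ker S_0$ lies in finitely many angular momentum sectors. Deleting these sectors removes only finitely many $t_k$ and $\epsilon_k$.

\subsection{Eigenvalues of $T$}

The operators $\Pi P\Pi$ and $P\Pi P$ have the same nonzero eigenvalues, and $\|p\|_1^2=(n+\frac12)\|p\|^2$ on $\mathcal L_n$. So the $t_k$ are the max-min values on $\mathcal L_n$ of
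\begin{equation}
\frac{\|\Pi p\|_1^2}{\|p\|^2},\qquad \|\Pi p\|_1^2=\min\{\|w\|_1^2: w=p\text{ on }K\}.
\label{quot}
\end{equation}
We shall express both quadratic forms through Toeplitz matrices.

For a continuous function $\sigma(\theta)$ with Fourier coefficients $\sigma_j$, let $\mathsf T(\sigma)=(\sigma_{j-k})_{j,k\ge0}$. We write $\simeq$ for equality up to a compact operator. For quadratic forms, this means that the difference tends to zero along every weakly null sequence. We use two classical facts \cite{gs,bs}. The first is $\mathsf T(\sigma)\mathsf T(\tilde\sigma)\simeq\mathsf T(\sigma\tilde\sigma)$. The second is Szeg\H{o}'s theorem: for $\sigma>0$,
\begin{equation}
\lim_{k\to\infty}\ \min_{x_k=1,\ x_j=0\ (j>k)}\langle\mathsf T(\sigma)x,x\rangle=G(\sigma):=\exp\int_0^{2\pi}\ln\sigma\,\frac{d\theta}{2\pi}.
\label{szego}
\end{equation}

\emph{Coordinates.} The function $q(\zeta)=[(J(\zeta)-z_*)/\zeta]^\kappa$, with $q(\infty)=1$, is holomorphic and has no zeros in $|\zeta|>R$. For $f$ as in Eq.~(\ref{Ln}), write
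\begin{equation}
\zeta^{-\kappa}f(J(\zeta))=q(\zeta)g(J(\zeta))=h(\zeta)+h_-(\zeta),\qquad h=\sum_{k\ge0}f_k\zeta^k,
\end{equation}
where $h_-$ contains the negative powers. For $|\zeta|>R$, Cauchy's theorem gives $\oint_{\partial K}g(z)\,dz/(z-J(\zeta))=0$. We substitute $z=J(\zeta')$ and evaluate the contribution of $h_-$ by residues outside the circle. This yields the Grunsky-type identity
\begin{equation}
h_-(\zeta)=\oint_{|\zeta'|=R}\left[\frac{q(\zeta)\,J'(\zeta')}{q(\zeta')\,[J(\zeta')-J(\zeta)]}-\frac1{\zeta'-\zeta}\right]h(\zeta')\,\frac{d\zeta'}{2\pi i}.
\end{equation}
The poles cancel, and the kernel is smooth up to $|\zeta|=R$. So every Sobolev norm of $h_-$ on the circle is bounded by a constant times the $L^2$ norm of $h$ there. By the maximum principle, the same holds for $\sup|h_-|$ and $\sup_K|g|$. In particular, $h$ determines $g$. Comparing leading powers shows that polynomials $g$ correspond bijectively to polynomials $h$.

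\emph{The denominator.} Put $x_k=\sqrt{\pi\Gamma(k+\kappa+1)}\,f_k$, so that $\|x\|^2=\int_{\mathbb C}|\zeta|^{2\kappa}|h|^2e^{-|\zeta|^2}$. Then
\begin{equation}
\|p\|^2=\int_K|f|^2e^{-|z|^2}+\int_{|\zeta|>R}|\zeta|^{2\kappa}|h+h_-|^2e^{-|\zeta|^2}\,\Theta,\qquad\Theta=|J'|^2e^{|\zeta|^2-|J|^2}.
\label{den}
\end{equation}
Because Eq.~(\ref{map}) has no constant term, $\Theta$ lies between two positive constants. Moreover, as $|\zeta|\to\infty$, with $\theta=\arg\zeta$,
\begin{equation}
\Theta=\sigma_Y(\theta)+O(1/|\zeta|),\qquad\sigma_Y=\exp\left[-2\,{\rm Re}(c_1e^{-2i\theta})\right].
\end{equation}
Hence $\|p\|$ is finite exactly when $x\in\ell^2$, and $\|p\|\le C\|x\|$. Every finite sequence $x$ occurs, so $x\mapsto p$ is a bounded bijection from $\ell^2$ onto $\mathcal L_n$.

If $x\to0$ weakly, then $h\to0$ locally uniformly. The integral over $K$, the terms containing $h_-$, and the error made by replacing $\Theta$ with $\sigma_Y$ on the whole plane are therefore compact forms. The remaining matrix is that of $\mathsf T(\sigma_Y)$, with its entries multiplied by
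\[
\frac{\Gamma(\frac{j+k}2+\kappa+1)}{\sqrt{\Gamma(j+\kappa+1)\Gamma(k+\kappa+1)}} .
\]
This factor tends to one along each diagonal. Approximating $\sigma_Y$ uniformly by trigonometric polynomials, we find
\begin{equation}
\|p\|^2=\langle Yx,x\rangle,\qquad Y\simeq\mathsf T(\sigma_Y),\qquad G(\sigma_Y)=1,
\label{Y}
\end{equation}
with $Y$ positive and invertible.

\emph{The numerator.} Here we use the coordinates
\begin{equation}
y_k=\sqrt{\frac{\pi}{n!}}\,(k+1)^{n+1/2}R^{k+\kappa-n}f_k=D_kx_k,\qquad D_k^2=\frac{(k+1)^{2n+1}R^{2(k+\kappa-n)}}{n!\,\Gamma(k+\kappa+1)} .
\label{D}
\end{equation}
We take $y$ finitely supported at first and extend the estimates to $\ell^2$ by continuity. The norm $\|y\|$ is equivalent to the $H^{n+1/2}$ norm of $h$ on the circle. Since $g$ is harmonic, $\|g\|_{H^{n+1}(K)}\le C\|y\|$.

Write the trace of $p$ as $p(J(Re^{i\theta}))=e^{i\kappa\theta}v(\theta)$. Keeping the highest derivative in Eq.~(\ref{Ln}), we get
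\begin{equation}
v=\frac{\beta(\theta)}{\sqrt\pi}\sum_{k\ge0}\frac{y_ke^{ik\theta}}{\sqrt{k+1}}+\tilde v,\qquad\beta=\frac{(-1)^ne^{-|J|^2/2}e^{-in\theta}}{(J')^{n}},\qquad\|\tilde v\|_{H^{3/2}}\le C\|y\| .
\label{trace}
\end{equation}

Inside the cavity, integration by parts gives
\begin{equation}
\frac14\int_K|\nabla_{\!A}p|^2=\int_K\left(|ap|^2+\tfrac12|p|^2\right)+\frac14\,{\rm Im}\oint_{\partial K}\bar p\,\nabla_{\!A}p\cdot d\vec r\ \simeq\ \frac\pi2\sum_{k\in\mathbb Z}k|v_k|^2 .
\label{in}
\end{equation}
The point $z_*$ contributes nothing, because $p$ is either smooth there or vanishes like a positive power. The volume terms are compact, because $p$ and $ap$ contain at most $n$ derivatives of $g$, with bounded coefficients.

Outside the cavity we have
\begin{equation}
\min_{w|_{\partial K}=p}\ \frac14\int_\Omega|\nabla_{\!A}w|^2\ \simeq\ \frac\pi2\sum_{k\in\mathbb Z}|k||v_k|^2 .
\label{out}
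\end{equation}
To see this, remove the factor $e^{i\kappa\arg\zeta}$ from $w$. Take a cutoff $0\le\chi\le1$ that equals one near the wall and is supported in a bounded collar. The bounded harmonic extension of $v$ has Dirichlet integral $2\pi\sum|k||v_k|^2$, by conformal invariance. Multiplying it by $\chi$ gives a trial function and the upper bound. For the lower bound, insert $\chi^2$ in the integral for the minimizer $w$, and apply the Dirichlet principle to $\chi w$. In both cases the error is at most $C$ times the product of the $H^1$ and $L^2$ norms of the extension on the collar. Both extensions are bounded linear functions of $v\in H^{1/2}$, so the errors vanish along weakly null sequences by Rellich's theorem.

The sum of Eqs.~(\ref{in}) and (\ref{out}) is $\pi\sum_{j\geq0}j|v_j|^2$. Since $\beta$ is smooth, the matrix $\beta_{j-k}\sqrt{j/(k+1)}$ differs from $\mathsf T(\beta)$ by a compact operator. Equation (\ref{trace}) then gives
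\begin{equation}
\|\Pi p\|_1^2=\langle Xy,y\rangle,\qquad X\simeq\mathsf T(|\beta|^2),\qquad G(|\beta|^2)=e^{-M}.
\label{X}
\end{equation}
In the last equality we used that $\ln|J'|$ is harmonic and vanishes at infinity, so its mean on the circle is zero. If $\langle Xy,y\rangle=0$, then $p=0$ in $K$. Applying $a^n$ gives $g=0$, and so $y=0$. As $|\beta|^2>0$, the positive operator $X$ is invertible.

\emph{The quotient.} Gram-Schmidt orthogonalization gives $X=U^\dagger U$ and $Y^{-1}=V^\dagger V$, where $U$ and $V$ are bounded, invertible and upper triangular, with positive diagonals. The number $U_{kk}^2$ is the minimum in Eq.~(\ref{szego}), with $X$ in place of $\mathsf T(\sigma)$. The minimizers $x^{(k)}$ are bounded. They tend weakly to zero, because the first $k$ components of $Xx^{(k)}$ vanish. The same is true for $\mathsf T(|\beta|^2)$. Using each minimizer as a trial vector in the other problem, we see that the two minima differ by $o(1)$. This argument also applies to $Y^{-1}\simeq\mathsf T(1/\sigma_Y)$. Therefore
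\begin{equation}
U_{kk}^2\to e^{-M},\qquad V_{kk}^2\to1 .
\end{equation}

By Eqs.~(\ref{quot}), (\ref{Y}) and (\ref{X}), the numbers $\sqrt{t_k}$ are the singular values of $S=UDV^\dagger$, where $D={\rm diag}(D_k)$. Note that $D_{k+1}/D_k\to0$. Split $\ell^2$ into its first $k$ coordinates and the rest. By triangularity, $D_0,\ldots,D_{k-1}$ contribute only to the block $S_{11}$. The other entries of $D$ contribute an operator of norm $O(D_k)$. Thus
\[
\|S_{11}^{-1}\|=O(1/D_{k-1}),\qquad\|S_{12}\|+\|S_{21}\|=O(D_k),\qquad\|S_{22}\|=D_kU_{kk}V_{kk}+O(D_{k+1}).
\]
Block elimination multiplies $S$ on both sides by operators $1+o(1)$ and leaves $S_{11}\oplus(S_{22}-S_{21}S_{11}^{-1}S_{12})$. For large $k$, the first block carries the $k$ largest singular values. The next one is the norm of the second block, which is $D_kU_{kk}V_{kk}(1+o(1))$. With $\nu=k+\kappa-n\in\alpha+\mathbb Z$, Eq.~(\ref{D}) gives
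\begin{equation}
t_k=\Delta_n(\nu)\,(1+o(1)),\qquad\Delta_n(\nu):=\frac{e^{-M}\,\nu^nR^{2\nu}}{n!\;\Gamma(\nu)} .
\label{tk}
\end{equation}

\subsection{Energy levels}

Combining Eqs.~(\ref{squeeze}) and (\ref{tk}), we have proved the following result.

\medskip
\noindent\textbf{Theorem.} \emph{Fix a smooth cavity, a phase $\Phi_{\rm MAC}$, a spin projection $s$ and an integer $n\ge0$. The energy $\omega_{\rm AC}(n+1)$ has multiplicity at most $d_n\le n$, and levels accumulate at it only from above. The levels just above it, counted with multiplicity in decreasing order, can be labelled by $\nu=\nu_0,\nu_0+1,\ldots$, with}
\begin{equation}
\nu\in\frac{s\,\Phi_{\rm MAC}}{2\pi}+\mathbb Z ,
\end{equation}
\emph{so that the following holds as $\nu\to\infty$. If $d_n=0$, or if the cavity is circular, then}
\begin{equation}
\mathbb E_{n,\nu}=\omega_{\rm AC}\left[n+1+\frac{e^{-M}\,\nu^nR^{2\nu}}{n!\;\Gamma(\nu)}\,(1+o(1))\right].
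\label{main}
\end{equation}
\emph{In every case,}
\begin{equation}
(1-o(1))\,\Delta_n(\nu)\le\frac{\mathbb E_{n,\nu}}{\omega_{\rm AC}}-n-1\le(1+o(1))\,\Delta_n(\nu-d_n).
\label{bracket}
\end{equation}
\medskip

Since $d_0=0$, Eq.~(\ref{main}) has no exceptions at the lowest level. For $n\ge1$ and given $\rho$ and $K$, Eq.~(\ref{dn}) excludes at most $n$ values of the phase modulo $2\pi$. Even at those values, Eq.~(\ref{bracket}) fixes the splitting up to a factor $O(\nu^{d_n})$. It therefore implies the limit of Ref.~\cite{pr}, now for every phase.

For an empty cavity, the phase is tied to the density. Changing $\rho$ replaces $K$ by $\tau K$, with $\tau\propto\sqrt\rho$. The monodromy is entire in $\tau$, and two iterations of its equation give
\begin{equation}
W_n=1-2i\tau^2|K|\,[b,b^\dagger]+O(\tau^3),\qquad[b,b^\dagger]={\rm diag}(1,\ldots,1,1-n).
\end{equation}
For $n\ge2$, it follows that $\det(W_n-1)$ is not identically zero. Equation (\ref{main}) then holds for all but finitely many densities in any bounded interval. For $n=1$ we have $W_1=1$, so an empty cavity has $d_1=1$. If it is not circular, we prove only Eq.~(\ref{bracket}) at that level.

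For the circular cavity of radius $r_a$ in Ref.~\cite{bf}, we have $R^2=M=\alpha=y_a$, where $y_a=m\omega_{\rm AC}r_a^2/2$. The splitting is then asymptotic to $\omega_{\rm AC}\,e^{-y_a}\nu^ny_a^\nu/[n!\,\Gamma(\nu)]$, for every $n$ and every $y_a$. These are the states that the small-cavity formula of Ref.~\cite{bf} leaves degenerate. For an empty ellipse with dimensionless semiaxes $r_1$ and $r_2$, the parameters are $R=(r_1+r_2)/2$, $M=(r_1^2+r_2^2)/2$ and $\alpha=r_1r_2$.

We can now read the phase from the spectrum. The lowest accumulation point is $\omega_{\rm AC}$. Number the levels that approach it by $j=0,1,\ldots$, starting anywhere, so that $\nu=j+\nu_0$ with $\nu_0\in\alpha+\mathbb Z$. Equation (\ref{main}) becomes
\begin{equation}
\epsilon_j=\frac{\mathbb E_{0,\nu}}{\omega_{\rm AC}}-1=e^{-M}R^{2\nu_0}\;j^{\,1-\nu_0}\,\frac{R^{2j}}{j!}\,(1+o(1)).
\end{equation}
The limit of $j\epsilon_{j+1}/\epsilon_j$ gives $R^2$. The power of $j$ then gives $\nu_0$, and the constant gives $M$. Hence the spectrum determines $s\,\Phi_{\rm MAC}$ modulo $2\pi$, without any knowledge of the shape. This establishes the Aharonov-Bohm-type effect for every smooth cavity. Moreover, Eq.~(\ref{M}) shows that $M=R^2$ only for a circle. So no noncircular smooth cavity has the spectrum of a circular one, whatever the two phases are.

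\subsection{Persistent spin currents}

The current carried by a level is $\mathcal I=-\partial\mathbb E/\partial\Phi_{\rm MAC}$ \cite{by,bf}, where we vary $\lambda_0$ at fixed $\rho$ and $K$. The remainder in Eq.~(\ref{main}) cannot simply be differentiated, so we compute the derivative directly, for $n=0$.

For large $\nu$, the eigenvalue $\epsilon=\mathbb E_{0,\nu}/\omega_{\rm AC}-1$ is simple, by Eq.~(\ref{main}). It is analytic in $\alpha$, which enters Eq.~(\ref{sp}) through a bounded vector potential on $\Omega$. Let $u$ be its normalized eigenfunction, extended by zero, and put $w=au/\sqrt\epsilon$, so that $\|w\|=1$. Both functions decay exponentially, because the eigenvalue is discrete \cite{ct}.

The function $\zeta^\tau u$ is admissible for the parameter $\alpha+\tau$, and $a(\zeta^\tau u)=\zeta^\tau au$. Its Rayleigh quotient gives the perturbed eigenvalue up to $O(\tau^2)$. Therefore
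\begin{equation}
\frac{\partial\ln\epsilon}{\partial\alpha}=\int_\Omega L|w|^2-\int_\Omega L|u|^2,\qquad L=\ln\frac{|\zeta|^2}{R^2}\ge0 .
\label{hf}
\end{equation}

Put $Z=z-z_*$ and use the orthonormal basis of $\mathcal L_0$
\[
e_j=\frac{Z^{j+\kappa}\,e^{\bar z_*z-|z_*|^2/2-|z|^2/2}}{\sqrt{\pi\Gamma(j+\kappa+1)}},\qquad j\ge0 .
\]
These functions are also orthogonal on every disk centred at $z_*$. Let $\pi_j=|\langle u,e_j\rangle|^2$. The gap of $N_0$ above zero gives $\|u-Pu\|^2\le C\epsilon$. Since $u$ vanishes on a small disk around $z_*$, it follows that $\pi_j\le C^{j+1}j!\,\epsilon$.

Testing the eigenvalue equation against $e_j-\Pi e_j\in\mathcal D$ gives $\pi_j\le C\|\Pi e_j\|_1^2/\epsilon$. Using a cutoff of $e_j$ in Eq.~(\ref{quot}), we get $\pi_j\le C^{j+1}/(j!\,\epsilon)$. Now $\ln(1/\epsilon)=\nu\ln\nu+O(\nu)$, so these two bounds imply, for each fixed $\eta>0$,
\begin{equation}
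\sum_{|j-\nu|>\eta\nu}(j+1)\,\pi_j=O(e^{-\nu}).
\label{conc}
\end{equation}

Next we bound the second moments. From $a(Zu)=\sqrt\epsilon\,Zw$ we have $\|(1-P)Zu\|\le C\sqrt\epsilon\,\|Zw\|$. For $j\geq1$ we have $\bar Ze_j=\sqrt{j+\kappa}\,e_{j-1}+a^\dagger e_j$, which together with Eq.~(\ref{conc}) gives $\|PZu\|\le\sqrt\nu\,(1+o(1))$. Finally, $a^\dagger w=\sqrt\epsilon\,u$ in $\Omega$. Let $\chi$ vanish near $K$ and equal one near infinity. The inequality $\|\chi Zw\|\le\|a^\dagger(\chi Zw)\|$ then gives $\|Zw\|\le\sqrt\epsilon\,\|Zu\|+C$. These three estimates yield
\begin{equation}
\|Zu\|^2\le\nu\,(1+o(1)),\qquad\|Zw\|\le C .
\label{mom}
\end{equation}

The functions $w$ belonging to different levels are orthonormal, so they tend weakly to zero. Since $a^\dagger$ is elliptic and $\|a^\dagger w\|_{L^2(\Omega)}$ is bounded, they tend to zero in $L^2$ on compact subsets of $\Omega$. The weight $L$ vanishes on the wall and is $o(|Z|^2)$ at infinity. By Eq.~(\ref{mom}), $\int L|w|^2\to0$.

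For the other term, Jensen's inequality and Eq.~(\ref{mom}) give $\int L|u|^2\le\ln(\nu/R^2)+o(1)$. In the state $e_j$, the mean and the variance of $|Z|^2$ are both $j+\kappa+1$. By Eq.~(\ref{conc}) and Chebyshev's inequality, the mass of $u$ in $|Z|^2\le(1-2\eta)\nu$ is $O(1/\nu)$. Since $L\ge0$ and $\eta$ is arbitrary, this gives the matching lower bound. Equation (\ref{hf}) now yields
\begin{equation}
\mathcal I_{0,\nu}=s\,\frac{\mathbb E_{0,\nu}-\omega_{\rm AC}}{2\pi}\left[\ln\frac\nu{R^2}+o(1)\right].
\end{equation}
Thus every level sufficiently close to $\omega_{\rm AC}$ carries a nonzero current with the sign of $s$. By Eq.~(\ref{main}), the sum of these currents converges absolutely.

\section{Conclusions}

We have determined how an impenetrable cavity of arbitrary size and smooth shape splits the Landau-Aharonov-Casher levels. At leading order, the splitting depends on three numbers: the capacity $R$, the moment $M$, and the missing phase, which fixes the fractional part of the label $\nu$. All three can be recovered from the levels near $\omega_{\rm AC}$. These levels therefore reveal the missing phase and distinguish the circle from every other smooth cavity. They carry persistent spin currents with a convergent sum.

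The results are asymptotic in $\nu$ and assume a medium of infinite extent. At the higher levels, the leading term is established away from the exceptional phases selected by the holonomy $W_n$. For a noncircular cavity at an exceptional phase, which includes the level $n=1$ of an empty cavity, we have obtained the splitting only up to a power of $\nu$. Its exact leading term in that case remains open.

\section*{Data Availability Statement}

This work is analytical and uses no data.

\begin{thebibliography}{99}
\bibitem{ac} Y. Aharonov and A. Casher, Phys. Rev. Lett. {\bf 53}, 319 (1984).
\bibitem{ab} Y. Aharonov and D. Bohm, Phys. Rev. {\bf 115}, 485 (1959).
\bibitem{er} M. Ericsson and E. Sj\"oqvist, Phys. Rev. A {\bf 65}, 013607 (2001).
\bibitem{bf} K. Bakke and C. Furtado, \emph{Missing Aharonov-Casher geometric quantum phase}, arXiv:2502.18544.
\bibitem{b} K. Bakke, \emph{Revisiting the missing He-McKellar-Wilkens geometric quantum phase}, arXiv:2503.10645.
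\bibitem{hs} K. Hornberger and U. Smilansky, Phys. Rep. {\bf 367}, 249 (2002).
\bibitem{rw} G. Raikov and S. Warzel, Rev. Math. Phys. {\bf 14}, 1051 (2002).
\bibitem{fp} N. Filonov and A. Pushnitski, Commun. Math. Phys. {\bf 264}, 759 (2006).
\bibitem{pr} A. Pushnitski and G. Rozenblum, Doc. Math. {\bf 12}, 569 (2007).
\bibitem{per} M. Persson, Adv. Math. Phys. {\bf 2009}, 873704 (2009).
\bibitem{gks} M. Goffeng, A. Kachmar and M. Persson Sundqvist, J. Math. Phys. {\bf 57}, 063510 (2016).
\bibitem{behl} J. Behrndt, P. Exner, M. Holzmann and V. Lotoreichik, \emph{The Landau Hamiltonian with $\delta$-potentials supported on curves}, arXiv:1812.09145. For multiplicity bounds at the Landau levels for $\delta$-interactions on circles, analogous to the bound by $d_n\le n$ obtained here, see J. Behrndt, M. Holzmann, V. Lotoreichik and G. Raikov, J. Spectr. Theory {\bf 12}, 1203 (2022).
\bibitem{bbm} B. Benhellal, V. Bruneau and P. Miranda, \emph{The Landau-Dirac operator with shell interactions: self-adjointness and clustering}, arXiv:2608.20665.
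\bibitem{hkn} B. Helffer, A. Kachmar and F. Nicoleau, \emph{Flux effects on magnetic Laplace and Steklov eigenvalues in the exterior of a disk}, arXiv:2508.18119.
\bibitem{blrs} J.-M. Barbaroux, L. Le Treust, N. Raymond and E. Stockmeyer, J. Eur. Math. Soc. {\bf 23}, 3279 (2021).
\bibitem{pom} Ch. Pommerenke, \emph{Boundary Behaviour of Conformal Maps} (Springer, Berlin, 1992), Chap. 3.
\bibitem{esv} P. Exner, P. \v{S}\v{t}ov\'{\i}\v{c}ek and P. Vyt\v{r}as, J. Math. Phys. {\bf 43}, 2151 (2002).
\bibitem{gs} U. Grenander and G. Szeg\H{o}, \emph{Toeplitz Forms and Their Applications} (University of California Press, Berkeley, 1958).
\bibitem{bs} A. B\"ottcher and B. Silbermann, \emph{Analysis of Toeplitz Operators}, 2nd ed. (Springer, Berlin, 2006).
\bibitem{by} N. Byers and C. N. Yang, Phys. Rev. Lett. {\bf 7}, 46 (1961).
\bibitem{ct} J. M. Combes and L. Thomas, Commun. Math. Phys. {\bf 34}, 251 (1973).
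\end{thebibliography}

\end{document}
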